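\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\let\epsilon\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ty}{\boldsymbol\tau}
\newcommand{\co}{\boldsymbol\gamma}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Martingale type and summation operators]
{Sharp estimates between martingale type\\
and the factorization of summation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

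\begin{abstract}
Wenzel proved that the martingale type and cotype ideal norms of an
operator $T$ are $o(\sqrt n)$ if and only if $T$ does not factor the
finite summation operators $\Sigma_n$ uniformly. We give the sharp
quantitative form of this theorem. If $1/\sigma_k(T)$ is the
factorization constant of $\Sigma_k$ through $T$, then the $n$-th
martingale type and cotype ideal norms are at most
$C\sum_{k\le n}\sigma_k(T)/\sqrt k$. In particular, if one of them has
the maximal order $\sqrt n$, then $T$ factors a summation operator of
dimension proportional to $n$ with a bounded constant. The estimate is
attained in $l_1^m$, and the Lorentz norm on its right hand side cannot
be weakened.

For Banach spaces it follows that a large factorization constant of a
single $\Sigma_m$ forces martingale cotype $O(\log m)$. This order is
optimal as well.
\end{abstract}

\maketitle

\section{Introduction}

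Consider the finite summation operators
\[ \Sigma_n:l_1^n\to l_\infty^n,\qquad
   \Sigma_n(\xi_k):=(\xi_1+\dots+\xi_k)_{k=1}^n. \]
By the work of James, Enflo and Pisier, they fail to factor uniformly
through a Banach space exactly when the space has martingale type $p$
for some $p>1$; see \cite{pisier}. For operators, martingale type $p$
is too strong a requirement. Wenzel found the correct substitute in the
growth of $\ty(T|\cM_n)$ and $\co(T|\cM_n)$, the type $2$ and cotype $2$
constants computed with $n$ martingale differences, and of their dyadic
versions $\ty(T|\cH_n)$ and $\co(T|\cH_n)$. His main theorem
\cite[Sect.~5]{wenzel}, which builds on Beauzamy \cite{beauzamy}, reads
as follows.

\begin{theorem}[Wenzel]\label{th:wenzel}
For an operator $T:X\to Y$ the following are equivalent:
\begin{enumerate}
\item one, or each, of the four sequences above is $o(\sqrt n)$,
\item $T$ does not factor the operators $\Sigma_n$ uniformly,
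\item $T$ is super weakly compact,
\item $T$, or equivalently $[L_2,T]$, is uniformly convex renormable,
\item $T$ is uniformly smooth renormable.
\end{enumerate}
\end{theorem}

Condition (2) says that the numbers
\[ \sigma_n(T):=\sup\{\theta\ge0:\ \theta\Sigma_n=BTA,\
   \|A\|\le1,\ \|B\|\le1\} \]
tend to zero. The proof that (2) implies (1) gives no rate. It
produces factorizations through $[L_2,T]$, and returns to $T$ by way of
Beauzamy's renorming theorem. Our purpose is to determine the rate. For
each of the four ideal norms $\al_n$ we prove that
\begin{equation}\label{eq:main}
 \frac14\max_{1\le k\le n}\sqrt k\,\sigma_{2^k}(T)\ \le\ \al_n(T)\ \le\
 C\sum_{k=1}^n\frac{\sigma_k(T)}{\sqrt k},
\end{equation}
with an absolute constant $C$ and no assumption on $T$; see
Theorem~\ref{th:main} in Section~\ref{sec:main}, which also contains
the corresponding renormings. The lower estimate is essentially in
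\cite{wenzel}, and the new part is the upper one. It shows that if
$\|T\|=1$ and $\al_n(T)\ge\theta\sqrt n$, then $T$ factors $\Sigma_m$
with constant $O(1/\theta)$ for $m$ of order $\theta^2n$. Both sides of
\eqref{eq:main} are attained, by two operators with the same sequence
$(\sigma_k)$.

We know of the following earlier quantitative results. For identity
maps, Wenzel \cite{wenzelJ} passed from a factorization of $\Sigma_N$
through $[L_2,X]$ to an almost isometric factorization of $\Sigma_m$
through $X$, with $N$ a tower of exponentials in $m$. Grelier and Raja
\cite{grelier} compared the limiting quantities attached to arbitrarily
high trees and arbitrarily long James sequences. The combinatorial
counterpart of the problem is to find a triangular pattern of size $m$
in a matrix that contains a tree of height $n$. For $0$-$1$ matrices
Hodges \cite{hodges} needed $n$ exponential in $m$. Recently Terry
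\cite{terry} obtained $n=O(m^6)$, and she reports a further improvement
to $O(m\log^2m)$. For real matrices, the bounds of Conant and Terry
\cite{conant} are exponential, and the pattern is only approximate. For
operators, \eqref{eq:main} gives a linear bound and an exact pattern.
We use the linear structure throughout and claim nothing about
arbitrary matrices. In the theory of Rademacher type, the model for
\eqref{eq:main} is Elton's theorem \cite{elton}, in the forms given by
Mendelson and Vershynin \cite{mv} and by Rudelson and Vershynin
\cite{rv}.

The main idea is to build many short factorizations at the same time.
We show that a random path of a martingale carries a factorization of a
small summation operator even after an arbitrary subspace of
proportional dimension has been factored out. This subspace can be
taken to be the span of the vectors coming from other, independent
paths. The short factorizations then do not interact, and they can be
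assembled into a long one.

The paper is organized as follows. Section~\ref{sec:walks} reduces the
four ideal norms to dyadic martingales with bounded differences.
Section~\ref{sec:factor} contains the construction just described. It
gives the linear dependence on $n$, but a poor dependence on $\theta$.
Section~\ref{sec:chain} removes this loss by chaining. The main
theorem, its consequences and the examples are in
Section~\ref{sec:main}.

All spaces are real, and $B_X$ is the closed unit ball of $X$. The
letter $C$ denotes absolute constants which may change from line to
line. We write $[P]$ for $1$ or $0$ according as $P$ is true or false.
We often use the volume estimate that a bounded symmetric convex set
$B$ of dimension $k$ is covered by at most $(1+2/r)^k$ translates of
$rB$ with centers in $B$.

\section{Martingale type and walks}\label{sec:walks}

Martingales are adapted to finite $\sigma$-algebras and start at zero.
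Allowing a non-zero initial value, as in \cite{wenzel}, changes the
ideal norms by a factor of at most $3$. Throughout,
$\epsilon_1,\epsilon_2,\dots$ are independent uniform signs, $\cF_t$ is
generated by the first $t$ of them, and $\E_t$ is the corresponding
conditional expectation. A sequence $(x_t)$ is \emph{predictable} if
each $x_t$ is $\cF_{t-1}$-measurable.

\begin{definition*}
For $T:X\to Y$, the ideal norms $\ty(T|\cM_n)$ and $\co(T|\cM_n)$ are
the least constants $c$ such that
\[ \E\Big\|\sum_{t=1}^nTd_t\Big\|^2\le c^2\sum_{t=1}^n\E\|d_t\|^2
 \quad\text{and}\quad
 \sum_{t=1}^n\E\|Td_t\|^2\le c^2\,\E\Big\|\sum_{t=1}^nd_t\Big\|^2, \]
respectively, for all $X$-valued martingale differences
$d_1,\dots,d_n$. Admitting only $d_t=\epsilon_tx_t$ with $(x_t)$
predictable, we get the Haar type and cotype ideal norms
$\ty(T|\cH_n)$ and $\co(T|\cH_n)$.
\end{definition*}

All four sequences are non-decreasing, and the Haar versions are the
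smaller ones. We need the standard duality \cite[Sect.~2]{wenzel}
\begin{equation}\label{eq:dual}
 \co(T|\cM_n)\le2\,\ty(T'|\cM_n),\qquad
 \co(T'|\cM_n)\le2\,\ty(T|\cM_n).
\end{equation}
To see it, test $(Td_t)$ against an adapted sequence and subtract from
each term of that sequence its conditional expectation given the past.

\begin{definition*}
A \emph{walk} of length $n$ is a predictable sequence $x_1,\dots,x_n$
with values in $B_X$. Its \emph{sum} is
$S:=\sum_{t=1}^n\epsilon_tTx_t$. We let $R_n(T)$ be the supremum of
$\E\|S\|$ over all walks of length $n$.
\end{definition*}

This is the sequential Rademacher complexity of \cite{rst}. The next
lemma is a familiar variant of Azuma's inequality.

\begin{lemma}\label{l:finite}
Let $(f_t^a)_{t\le n}$, for $a$ in a finite set $A$, be real
predictable sequences. If $a$ is chosen as an arbitrary function of the
signs, then
\[ \E\sum_t\epsilon_tf_t^a\le
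 \Big(2\ln|A|\ \E\sum_t(f_t^a)^2\Big)^{1/2}. \]
\end{lemma}
\begin{proof}
For fixed $a$ and $\lambda>0$, the variable
$Z_a:=\exp(\lambda\sum\epsilon_tf^a_t-\frac{\lambda^2}2\sum(f^a_t)^2)$
has expectation at most $1$. For random $a$, Jensen's inequality gives
$\E\ln Z_a\le\ln\E\sum_{a'\in A}Z_{a'}\le\ln|A|$. Optimize in
$\lambda$.
\end{proof}

The following reduction uses known techniques only: extremal functions
as in Pisier \cite{pisier}, the extrapolation method of Burkholder and
Gundy \cite{bg}, and symmetrization as in \cite{rst}.

\begin{proposition}\label{p:reduction}
We have $\ty(T|\cM_n)\le C\,R_n(T)/\sqrt n$. Moreover, there is a norm
on $Y$ with $\|v\|\le|v|\le\sqrt2\,\|v\|$ such that, for $v\in Y$ and
$x\in X$,
\begin{equation}\label{eq:smooth}
 \frac{|v+Tx|^2+|v-Tx|^2}2\le\Big(1+\frac1n\Big)|v|^2
 +2\,\ty(T|\cH_n)^2\|x\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Assume that $T\ne0$ and write $R:=R_n(T)$. For a predictable sequence
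$(x_t)$ put $S_k:=\sum_{t\le k}\epsilon_tTx_t$ and
$Q_k:=\sum_{t\le k}\|x_t\|^2$.

\emph{Step 1.} Let $u(v):=\sup\E(\|v+S_\nu\|-R\nu/n)$, the supremum
being over walks of any length and bounded stopping times $\nu$.
Cutting the stopped walk into pieces of length $n$ shows that
$\E\|S_\nu\|\le R\,\E\lceil\nu/n\rceil$. Hence
$\|v\|\le u(v)\le\|v\|+R$. By prefixing one step we see that
\[ \tfrac12\big(u(v+Tx)+u(v-Tx)\big)\le u(v)+R/n
 \quad\text{if }\|x\|\le1. \]
For arbitrary $x\ne0$ and $l:=\lceil\|x\|\rceil$, the sequence
$i\mapsto u(v+iTx/l)-Ri^2/n$ is therefore concave on $\mathbb Z$. So
the same inequality holds for all $x$, with $R/n$ replaced by
$2R(1+\|x\|^2)/n$. Iteration gives $\E\|S_n\|\le3R+2R\,\E Q_n/n$ for
every predictable sequence. By homogeneity,
\begin{equation}\label{eq:L1}
 \E\|S_n\|\le D\,(\E Q_n)^{1/2},\qquad D:=5R/\sqrt n .
\end{equation}
In particular $\|T\|\le D$.

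\emph{Step 2.} Let $S^*:=\max_{k\le n}\|S_k\|$ and $s>0$, and let $\mu$
be the first $k$ with $\|S_k\|>s$. Keep those $x_t$ for which $t>\mu$
and $18DQ_t^{1/2}\le s$, and replace the others by zero. If $S^*>3s$
and $18DQ_n^{1/2}\le s$, then $\|S_\mu\|\le2s$, so some partial sum of
the new sequence has norm greater than $s$. Given $\cF_\mu$, this has
probability at most $1/18$, by Doob's inequality and \eqref{eq:L1}.
Thus
\[ \Prob(S^*>3s)\le\tfrac1{18}\Prob(S^*>s)+\Prob(18DQ_n^{1/2}>s). \]
Integration against $2s\,ds$ yields $\E(S^*)^2\le18^3D^2\,\E Q_n$.
Hence $\kappa:=\ty(T|\cH_n)\le CD$.

\emph{Step 3.} For $0\le k\le n$ let
$U_k(v):=\sup\E(\|v+S_k\|^2-2\kappa^2Q_k)$, the supremum being over all
predictable sequences. These functions are convex, even and
$2$-homogeneous. They satisfy $\|v\|^2=U_0(v)\le U_k(v)\le2\|v\|^2$ and
\begin{equation}\label{eq:U}
 \tfrac12\big(U_{k-1}(v+Tx)+U_{k-1}(v-Tx)\big)\le
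 U_k(v)+2\kappa^2\|x\|^2 .
\end{equation}
If $d$ has mean zero and $d'$ is an independent copy, then convexity,
the symmetry of $d-d'$ and \eqref{eq:U} give
\[ \E U_{k-1}(v+Td)\le\E U_{k-1}(v+T(d-d'))\le
 U_k(v)+8\kappa^2\E\|d\|^2. \]
Applying this conditionally to $d_n,\dots,d_1$, we get
$\ty(T|\cM_n)\le\sqrt8\,\kappa$. Finally,
$|v|^2:=\frac1n\sum_{k<n}U_k(v)$ defines a norm, and \eqref{eq:smooth}
is the average of the inequalities \eqref{eq:U}.
\end{proof}

\section{Factorization of the summation operators}\label{sec:factor}

\begin{definition*}
A \emph{ladder} for $T$ of length $n$ and height $\theta$ consists of
vectors $x_1,\dots,x_n\in B_X$ and functionals
$y_1,\dots,y_n\in B_{Y'}$ with $\ip{Tx_i}{y_j}=\theta\,[i\le j]$.
\end{definition*}

Thus $\sigma_n(T)$ is the supremum of the heights of ladders of length
$n$. The sequence $(\sigma_n(T))$ is non-increasing, and
$\sigma_1(T)=\|T\|$. Also
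\begin{equation}\label{eq:sigmadual}
 \sigma_n(T')=\sigma_n(T).
\end{equation}
This follows by reversing the order of a ladder and, in one direction,
using Helly's lemma to pass from $X''$ to $X$.

We first note that a long walk survives in every quotient by a subspace
of small dimension.

\begin{lemma}\label{l:quotient}
Let $\|T\|\le1$, let $S$ be the sum of a walk of length $N$, and let
$E\subseteq Y$ have dimension at most $k$. Then
$\E\|S\|\le3\,\E\dist(S,E)+4\sqrt{kN}$.
\end{lemma}
\begin{proof}
Let $\cN\subseteq B_{Y'}$ consist of extensions of the elements of a
$\frac12$-net of $B_{E'}$, with $|\cN|\le5^k$. For $e\in E$ we have
$\|e\|\le2\max_{z\in\cN}\ip ez$, and so
\[ \|S\|\le\|S-e\|+\|e\|\le3\|S-e\|+2\max_{z\in\cN}\ip Sz . \]
By Lemma~\ref{l:finite}, the last maximum has expectation at most
$2\sqrt{kN}$.
\end{proof}

For a function $y$ of the signs and a set $G$ of sign sequences, put
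\[ \E_t(y\,|\,G):=\E_t(y1_G)/\E_t1_G, \]
with the value $0$ where the denominator vanishes. This function is
$\cF_t$-measurable. Its values lie in every convex set that contains
$0$ and the values of $y$.

The next proposition is the heart of the paper.

\begin{proposition}\label{p:core}
For all operators $T$ and all $m,N\ge1$,
\[ \frac{R_N(T)}N\le C\Big(\sigma_m(T)+
 \Big(\frac mN\Big)^{1/5}\|T\|\Big). \]
\end{proposition}
\begin{proof}
It suffices to prove the following for a large absolute constant $C_1$.
If $\|T\|\le1$, $0<\theta\le1$, $N\ge C_1m\theta^{-5}$, and some walk
$(x_t)$ of length $N$ has $\E\|S\|\ge\theta N$, then
$\sigma_m(T)\ge\theta/1800$. Put
\[ n:=\lceil m^{1/5}\rceil,\quad \alpha:=\frac\theta{36},\quad
 \eta:=\frac\alpha{4n},\quad p:=\Big\lceil\frac n\alpha\Big\rceil,\quad
 h:=\Big\lceil\frac Np\Big\rceil, \]
and
\[ M:=1+n+\dots+n^4,\qquad M':=\lceil2M/\alpha\rceil,\qquad k:=M'p. \]
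Then $m\le n^5\le32m$ and $k\le Cm/\theta^2$. Moreover $p$ and $1/\eta$
are at most $Cn/\theta$, whereas $h\ge C_1(n/\theta)^4/C$. So for large
$C_1$ we have
\begin{equation}\label{eq:param}
 p\le N,\qquad 4\sqrt{kN}\le\theta N/2,\qquad
 2p^2(3/\eta)^p\,e^{-\eta^2h/2}\le\alpha/2 .
\end{equation}
Extend the walk by zeros to length $ph\le2N$, and define
\[ w_i:=\frac1h\sum_{(i-1)h<t\le ih}\epsilon_tx_t\in B_X,
 \qquad i=1,\dots,p. \]
We call a value of the random tuple $(w_1,\dots,w_p)$ \emph{good} for a
subspace $E\subseteq Y$ if there is a ladder of length $n$ and height
$\alpha/2$ whose vectors lie in the span of the $w_i$ and whose
functionals vanish on $E$.

\emph{Step 1. For every fixed $E$ with $\dim E\le k$, the tuple is good
with probability at least $\alpha/2$.}

Choose $y\in B_{Y'}\cap E^\perp$, depending on the signs, with
$\ip Sy=\dist(S,E)$. Let $a_i:=\ip{Tw_i}y\in[-1,1]$. By
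Lemma~\ref{l:quotient} and \eqref{eq:param},
\[ \E\,\frac1p\sum_ia_i=\frac{\E\dist(S,E)}{ph}\ge
 \frac\theta{12}=3\alpha . \]
If fewer than $n$ of the $a_i$ are at least $\alpha$, then
$\frac1p\sum a_i\le2\alpha$. Hence, with probability at least $\alpha$,
there are $i_1<\dots<i_n$ with $a_{i_r}\ge\alpha$ for all $r$.

The vector $b:=(\lfloor a_i/\eta\rfloor)_{i\le p}$ takes at most
$(3/\eta)^p$ values. For each value $\beta$ let
\[ y_j^\beta:=\E_{jh}(y\,|\,b=\beta)\in B_{Y'}\cap E^\perp,
 \qquad\text{and put}\qquad y_j:=y_j^b . \]
So $y_j$ is the average of $y$ over those sign sequences which share
with the actual one the first $jh$ signs and the value of $b$. For
$i\le j$ the vector $w_i$ is constant on this set, and $a_i$ varies on
it by at most $\eta$. Therefore
\begin{equation}\label{eq:upper}
 |\ip{Tw_i}{y_j}-a_i|\le\eta\quad\text{for }i\le j.
\end{equation}
For $i>j$ and fixed $\beta$, the numbers $\ip{Tx_t}{y_j^\beta}$ with
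$(i-1)h<t\le ih$ are predictable and bounded by $1$. Azuma's inequality
gives $\Prob(|\ip{Tw_i}{y_j^\beta}|>\eta)\le2e^{-\eta^2h/2}$. Summing
over $i$, $j$ and $\beta$ and using \eqref{eq:param}, we find that
\begin{equation}\label{eq:lower}
 |\ip{Tw_i}{y_j}|\le\eta\quad\text{for all }i>j,
\end{equation}
except on a set of probability at most $\alpha/2$.

So with probability at least $\alpha/2$ the indices $i_r$ exist and
\eqref{eq:lower} holds. In this case define $A:l_1^n\to X$ and
$B:Y\to l_\infty^n$, of norm at most $1$, by
\[ Ae_r:=\alpha w_{i_r}/a_{i_r},\qquad Bv:=(\ip v{y_{i_s}})_{s=1}^n . \]
By \eqref{eq:upper} and \eqref{eq:lower}, $BTA=\alpha\Sigma_n+\Delta$
with $\|\Delta:l_1^n\to l_\infty^n\|\le\eta$. Since
$\|\Sigma_n^{-1}\|\le2n$, the operator
$V:=I+\alpha^{-1}\Sigma_n^{-1}\Delta$ on $l_1^n$ satisfies
$\|V-I\|\le\frac12$. Thus $BTAV^{-1}=\alpha\Sigma_n$ and
$\|V^{-1}\|\le2$. The vectors $\frac12AV^{-1}e_r$ and the functionals
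$y_{i_s}$ form the required ladder.

\emph{Step 2. Independent copies.}

Take $M'$ independent copies $(w_i^l)_{i\le p}$ of the tuple. Let $E_l$
be the span of all $Tw_i^{l'}$ with $l'\ne l$. This subspace has
dimension at most $k$ and is independent of the $l$-th copy. By Step~1,
the expected number of $l$ such that the $l$-th copy is good for $E_l$
is at least $M'\alpha/2\ge M$. We fix an outcome with $M$ good copies.
Indexing them by the words $\omega$ of length at most $4$ in the
letters $1,\dots,n$, we obtain $u_r^\omega\in B_X$ and
$v_s^\omega\in B_{Y'}$ with
\[ \ip{Tu_r^\omega}{v_s^{\omega'}}=
 \tfrac\alpha2\,[\omega=\omega']\,[r\le s],\qquad 1\le r,s\le n. \]

\emph{Step 3. Assembling the ladders.}

Put $v_0^\omega:=0$. For words $i=i_1\dots i_5$ and $j=j_1\dots j_5$
let
\[ \bar x_i:=\frac15\sum_{q=1}^5u_{i_q}^{i_1\dots i_{q-1}},\qquad
 \bar y_j:=\frac15\Big(\sum_{q=1}^4v_{j_q-1}^{j_1\dots j_{q-1}}
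 +v_{j_5}^{j_1\dots j_4}\Big). \]
Then $\ip{T\bar x_i}{\bar y_j}=\frac\alpha{50}[i\le j]$ for the
lexicographic order. This is a ladder of length $n^5\ge m$ and height
$\theta/1800$.
\end{proof}

\section{Chaining}\label{sec:chain}

The aim of this section is the following improvement of
Proposition~\ref{p:core}.

\begin{proposition}\label{p:dudley}
For all operators $T$ and all $N\ge1$,
\[ R_N(T)\le C\sqrt N\,\sum_{k=1}^N\frac{\sigma_k(T)}{\sqrt k}. \]
\end{proposition}

The proof is given at the end of the section. It is a version of
Dudley's chaining, in which the functional norming $S$ is decomposed
into pieces that take few values. The pieces will lie in the sets
\[ K(\delta):=\{y\in B_{Y'}:\ \|T'y\|\le\delta\}, \]
and the radii $\delta$ are governed by the following numbers.

\begin{definition*}
We let $\phi_k(T)$ be the infimum, over subspaces $E\subseteq Y$ and
$F\subseteq X'$ of dimension at most $k$, of
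\[ \sup\{|\ip{Tx}y|:\ x\in B_X\cap F_\perp,\ y\in B_{Y'}\cap E^\perp\}. \]
\end{definition*}

This sequence is non-increasing and bounded by $\|T\|$. We drop $T$
from the notation when no confusion is possible. An upper bound for
$\phi_k$ yields a covering of the dual ball.

\begin{lemma}\label{l:cover}
If $\delta>\phi_k$, there is a set $\mathcal P\subseteq Y'$ with
$|\mathcal P|\le e^{7k}$ and
\[ B_{Y'}\subseteq\mathcal P+\tfrac14B_{Y'}+9K(\delta). \]
\end{lemma}
\begin{proof}
Choose $E$ and $F$ for which the supremum in the definition is at most
$\delta$, and let $L:=B_{Y'}\cap E^\perp$. Extend the elements of a
$\frac1{16}$-net of $B_{E'}$ to obtain $\mathcal P_1\subseteq B_{Y'}$
with $|\mathcal P_1|\le33^k$. The Hahn--Banach theorem gives
\[ B_{Y'}\subseteq\mathcal P_1+\tfrac1{16}B_{Y'}+3L. \]
Every $y\in L$ satisfies $\dist(T'y,F)\le\delta$. So it is the first
coordinate of a point of the bounded symmetric convex set
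\[ G:=\{(y,f)\in L\times F:\ \|T'y-f\|\le\delta\}. \]
Apply the volume estimate to the projection of $G$ on $F$. It yields at
most $33^k$ points $(y_i,f_i)\in G$ such that, for every $(y,f)\in G$,
we have $f=f_i+f'/16$ with some $i$ and some $(y',f')\in G$. Then
$y-y_i-y'/16\in3K(\delta)$. Hence, with $\mathcal P_2:=\{y_i\}$,
\[ L\subseteq\mathcal P_2+\tfrac1{16}B_{Y'}+3K(\delta). \]
Take $\mathcal P:=\mathcal P_1+3\mathcal P_2$ and note that
$33^2<e^7$.
\end{proof}

A lower bound for $\phi_k$, on the other hand, allows us to refine a
given ladder.

\begin{lemma}\label{l:refine}
For $k\ge1$ and $l\ge0$,
\[ \sigma_{2^lk}\ge\frac14\min\Big(\sigma_k,\
 \frac{\phi_{2^{l+1}k}}{(l+1)^2}\Big). \]
\end{lemma}
\begin{proof}
Let $0<\theta<\sigma_k$ and $0<\delta<\phi_{2^{l+1}k}$. Take a ladder
$(x_a,y_a)_{a\le k}$ of height $\theta$, and put $y_0:=0$. Divide
$\{1,\dots,2^lk\}$ into $k$ consecutive blocks of length $2^l$. The
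blocks have $k(2^{l+1}-1)$ dyadic subintervals $I$ in all. Choose
successively $u_I\in B_X$ and $v_I\in B_{Y'}$ with
\[ \ip{Tu_I}{v_{I'}}=\delta\,[I=I'],\qquad
 \ip{Tu_I}{y_a}=\ip{Tx_a}{v_I}=0 . \]
This is possible because at each stage fewer than $2^{l+1}k$
homogeneous linear conditions are imposed on each of $u_I$ and $v_I$.

For $i$ in the $a$-th block, partition the part of that block up to and
including $i$ into a family $\mathcal D_i$ of at most $l+1$ dyadic
intervals. Set
\[ \bar x_i:=\theta^{-1/2}x_a+\delta^{-1/2}\sum_{I\ni i}u_I,\qquad
 \bar y_i:=\theta^{-1/2}y_{a-1}+
 \delta^{-1/2}\sum_{I\in\mathcal D_i}v_I . \]
Then $\ip{T\bar x_i}{\bar y_j}=[i\le j]$, and all these elements have
norm at most $\theta^{-1/2}+(l+1)\delta^{-1/2}$.
\end{proof}

Next we estimate the pairing of a walk with a functional that takes few
values. The device of disclosing the values of the functional at a few
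random times is borrowed from the work of Alon et al.\ \cite{alon} and
of Block, Dagan and Rakhlin \cite{bdr} on sequential covering numbers.

\begin{lemma}\label{l:sample}
Let $d\ge1$ and $\eta>0$ satisfy $\co(T'|\cM_d)\le\eta\sqrt d$, and put
$\Lambda:=d\ln(2+2\|T\|/\eta)$. Let $S$ be the sum of a walk of length
$N$, and let $z$ be a function of the signs taking at most $e^\mu$
values, all in $B_{Y'}$. Then
\[ \E\ip Sz\le C\sqrt N\,\big(\eta\sqrt\mu+(\eta+\|T\|)\sqrt\Lambda\big). \]
\end{lemma}
\begin{proof}
For $N\le d$ the trivial bound $N\|T\|$ suffices. Otherwise, adding
fewer than $N$ zeros, we may assume that $N=dh$ with an integer $h$.
Pick one time $t_i$ in each window $W_i:=\{(i-1)h+1,\dots,ih\}$. Let
$b_i:=\lfloor\ip{Tx_{t_i}}z/\eta\rfloor$, and let $z_i$ be the
conditional expectation of $z$ given $\cF_{ih}$ and $b_1,\dots,b_i$.
For $t\in W_i$ write
\[ \ip{Tx_t}z=f_t+g_t,\qquad g_t:=\ip{Tx_t}{z_{i-1}} . \]
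As in \eqref{eq:upper}, $|\ip{Tx_{t_i}}{z-z_i}|\le\eta$. Hence
$|f_{t_i}|\le\eta+\|T'(z_i-z_{i-1})\|$. Since $z_0,\dots,z_d$ is a
martingale in $B_{Y'}$, the hypothesis gives
\[ \sum_{i=1}^d\E f_{t_i}^2\le2d\eta^2+8d\eta^2 . \]
Now average over all choices of $t_1,\dots,t_d$. Because $z_{i-1}$ does
not depend on $t_i$, we find a choice for which
$\E\sum_{t\le N}f_t^2\le10N\eta^2$. We fix this choice.

The vector $b=(b_1,\dots,b_d)$ takes at most $e^\Lambda$ values. On the
set where $b=\beta$, the function $z_{i-1}$ agrees with the
$\cF_{(i-1)h}$-measurable function
\[ \E_{(i-1)h}(z\,|\,b_1=\beta_1,\dots,b_{i-1}=\beta_{i-1}). \]
So $(g_t)$ is selected from at most $e^\Lambda$ predictable sequences
bounded by $\|T\|$, and $(f_t)$ is selected from at most
$e^{\mu+\Lambda}$ predictable sequences. Lemma~\ref{l:finite} gives
\[ \E\ip Sz\le\eta\sqrt{20N(\mu+\Lambda)}+\|T\|\sqrt{2N\Lambda}.
 \qedhere \]
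\end{proof}

We now combine Lemmas~\ref{l:refine} and~\ref{l:sample} with
Proposition~\ref{p:core}. The point is that the loss in
Lemma~\ref{l:refine} is polynomial in $l$, while the gain in
Proposition~\ref{p:core} is exponential in $l$.

\begin{lemma}\label{l:piece}
Let $m=2^j$, $\mu\ge m$ and $\rho>0$. Let $S$ be the sum of a walk of
length $N$, and let $z$ be a function of the signs taking at most
$e^\mu$ values, all in $K(\phi_{2m}+\rho)$. Then
\[ \E\ip Sz\le C(\sigma_m+\rho)\sqrt{N\mu}. \]
\end{lemma}
\begin{proof}
Write $\delta:=\phi_{2m}+\rho$ and $s:=\sigma_m+\rho$. Let $l$ be the
largest integer in $[0,j]$ with $\sigma_{2^{j-l}}\le4s$. If $l=j$, then
$\phi_{2m}\le\sigma_1\le4s$. If $l<j$, then
$\sigma_{2^{j-l-1}}>4\sigma_m$, and Lemma~\ref{l:refine}, applied with
$k=2^{j-l-1}$ and with $l+1$ in place of $l$, gives
$\phi_{2m}\le4(l+2)^2\sigma_m$. In both cases
\[ \delta\le5(l+2)^2s . \]

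Let $\widetilde T$ be $T$, regarded as an operator into $Y$ with the
equivalent norm whose dual ball is $K(\delta)$. Then
$\|\widetilde T\|\le\delta$ and $\sigma_k(\widetilde T)\le\sigma_k(T)$
for all $k$. Put $d:=2^{j-\lfloor l/2\rfloor}$. By \eqref{eq:dual} and
Propositions~\ref{p:reduction} and~\ref{p:core},
\[ \frac{\co(\widetilde T'|\cM_d)}{\sqrt d}\le
 C\,\frac{R_d(\widetilde T)}d\le
 C\big(\sigma_{2^{j-l}}+2^{-l/10}\delta\big)\le C_2s, \]
where $C_2\ge1$ is absolute. Apply Lemma~\ref{l:sample} to
$\widetilde T$ with $\eta:=C_2s$. Here
$\Lambda\le C(l+2)2^{-l/2}m$, and so
\[ (\eta+\|\widetilde T\|)\sqrt\Lambda\le
 C(l+2)^{5/2}2^{-l/4}s\sqrt m\le Cs\sqrt\mu. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dudley}]
Fix $\rho>0$. Let $K_{-1}:=B_{Y'}$, and $K_j:=K(\phi_{2^{j+1}}+\rho)$
for $j\ge0$. These symmetric convex sets decrease. Lemma~\ref{l:cover}
gives sets $\mathcal P_j$ with $\ln|\mathcal P_j|\le14\cdot2^j$ and
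$B_{Y'}\subseteq\mathcal P_j+\frac14B_{Y'}+9K_j$. Put
\[ \cN_{-1}:=\{0\},\qquad \cN_j:=\mathcal P_j+\tfrac14\cN_{j-1},\qquad
 D_j:=9\sum_{i=-1}^j4^{i-j}K_i . \]
By induction, $B_{Y'}\subseteq\cN_j+D_j$ and $\ln|\cN_j|\le28\cdot2^j$.
Also $D_{j+1}=\frac14D_j+9K_{j+1}\subseteq2D_j$.

Let $S$ be the sum of a walk of length $N$, where $2^J\le N<2^{J+1}$.
Choose $y\in B_{Y'}$, depending on the $N$ signs, with $\ip Sy=\|S\|$.
For $-1\le j\le J$ choose $\pi_j\in\cN_j$ with $y-\pi_j\in D_j$, and
let $\pi_{J+1}:=y$. Then $y=\sum_{j=-1}^J(\pi_{j+1}-\pi_j)$. The $j$-th
difference lies in $3D_j$ and takes at most $\exp(84\cdot2^j)$ values;
for $j=J$ this holds because there are only $2^N$ sign sequences.
Fixing one decomposition of each value, we can write
\[ \pi_{j+1}-\pi_j=27\sum_{i=-1}^j4^{i-j}z_{ij}, \]
where $z_{ij}\in K_i$ takes at most $\exp(84\cdot2^j)$ values. By
Lemma~\ref{l:piece},
\[ \E\ip S{z_{ij}}\le C(\sigma_{2^i}+\rho)\sqrt{N2^j}
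 \quad\text{for }i\ge0. \]
For $i=-1$, Lemma~\ref{l:finite} gives the bound
$C\sigma_1\sqrt{N2^j}$. Since
$\sum_{j\ge i}4^{i-j}2^{j/2}\le2\cdot2^{i/2}$, summation yields
\[ \E\|S\|\le C\sqrt N\sum_{i=0}^J2^{i/2}(\sigma_{2^i}+\rho). \]
Let $\rho\to0$, and note that
$2^{i/2}\sigma_{2^i}\le2\sum_{2^{i-1}<k\le2^i}\sigma_k/\sqrt k$.
\end{proof}

\section{Main theorem}\label{sec:main}

We abbreviate
\[ s_n(T):=\sum_{k=1}^n\frac{\sigma_k(T)}{\sqrt k}. \]

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following statements
hold for every non-zero operator $T:X\to Y$ and every $n\ge1$.
\begin{enumerate}
\item If $\al_n(T)$ is any of $\ty(T|\cM_n)$, $\co(T|\cM_n)$,
$\ty(T|\cH_n)$ and $\co(T|\cH_n)$, then
\[ \frac14\max_{1\le k\le n}\sqrt k\,\sigma_{2^k}(T)\le\al_n(T)
 \le C\,s_n(T). \]
\item There is a $\sqrt2$-equivalent norm on $Y$ such that, for all
$v\in Y$ and $x\in X$,
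\[ \frac{|v+Tx|^2+|v-Tx|^2}2\le\Big(1+\frac1n\Big)|v|^2
 +C\,s_n(T)^2\|x\|^2. \]
\item There is a $\sqrt2$-equivalent norm on $X$ such that, for all
$x,z\in X$,
\[ \frac{|x|^2}{1+1/n}+\frac{\|Tz\|^2}{C\,s_n(T)^2}\le
 \frac{|x+z|^2+|x-z|^2}2 . \]
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{p:reduction} and~\ref{p:dudley} give
$\ty(T|\cM_n)\le Cs_n(T)$. Applying this to $T'$ and using
\eqref{eq:dual} and \eqref{eq:sigmadual}, we get the same bound for
$\co(T|\cM_n)$. The upper estimates in (1) follow, and (2) follows from
\eqref{eq:smooth}.

For (3), apply (2) to $T'$ and put
$|x|:=\sup\{\ip xv:v\in X',\ |v|\le1\}$. For $v\in X'$ and $y\in Y'$,
\begin{align*}
 \ip xv+\ip{Tz}y
 &=\tfrac12\big(\ip{x+z}{v+T'y}+\ip{x-z}{v-T'y}\big)\\
 &\le\Big(\frac{|x+z|^2+|x-z|^2}2\Big)^{1/2}
 \Big(\Big(1+\frac1n\Big)|v|^2+Cs_n(T)^2\|y\|^2\Big)^{1/2}.
\end{align*}
Optimizing over $v$ and $y$ gives (3).

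For completeness we include the lower estimate; compare
\cite[Sect.~5]{wenzel}. Take a ladder $(x_i,y_i)$ of length $2^k$ and
height $\theta$, and let
\[ J:=1+\sum_{t\le k}2^{k-t}[\epsilon_t=1],\qquad
 m_t:=1+2^{k-t}+\sum_{r<t}2^{k-r}[\epsilon_r=1]. \]
The sequence $(m_t)$ is predictable, and $m_t\le J$ if and only if
$\epsilon_t=1$. Hence
$\E\ip{\sum_t\epsilon_tTx_{m_t}}{y_J}=\theta k/2$, so that
$\ty(T|\cH_k)\ge\theta\sqrt k/2$. The differences
$d_t:=\E_tx_J-\E_{t-1}x_J$ satisfy $|\ip{Td_t}{y_{m_t-1}}|=\theta/2$
and $\|\sum_td_t\|\le2$, so that $\co(T|\cH_k)\ge\theta\sqrt k/4$.
\end{proof}

\begin{remark}
Since $s_n(T)=o(\sqrt n)$ if and only if $\sigma_n(T)\to0$, part (1)
contains the equivalence of (1) and (2) in Theorem~\ref{th:wenzel}. If
these conditions hold and $|\cdot|_n$ is the norm in part (3), then
$(\sum2^{-n}|x|_n^2)^{1/2}$ is a norm for which $T$ is uniformly
convex. Part (1) also shows that $T$ has martingale type $2$ and
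cotype $2$ whenever $\sum\sigma_k(T)/\sqrt k<\infty$.
\end{remark}

Splitting the sum $s_n(T)$ at $k=m$, we obtain the martingale analogue
of Elton's theorem announced in the introduction.

\begin{corollary}\label{c:elton}
For all $m,n\ge1$ and each of the four ideal norms,
\[ \al_n(T)\le C\big(\sqrt m\,\|T\|+\sqrt n\,\sigma_m(T)\big). \]
Hence, with this constant $C$, if $\|T\|=1$ and
$\al_n(T)\ge\theta\sqrt n$, then $\sigma_m(T)\ge\theta/(2C)$ for all
$m\le\theta^2n/(4C^2)$.
\end{corollary}

For identity maps we obtain a quantitative form of the theorem of
James, Enflo and Pisier.

\begin{corollary}\label{c:space}
There are absolute constants $c,C>0$ with the following property. If
$\sigma_m(I_X)\le c$ for some $m\ge2$, then $X$ has martingale cotype
$q$ and martingale type $q/(q-1)$ for $q=C\log m$. The order $\log m$
cannot be improved.
\end{corollary}
\begin{proof}
If $c$ is small, Corollary~\ref{c:elton} gives
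$\ty(I_X|\cM_n)\le\sqrt n/2$ for $n=Am$, where $A\ge2$ is an absolute
integer. Grouping the differences into blocks shows that these numbers
are submultiplicative in $n$. Therefore
\[ \ty(I_X|\cM_N)=O(N^{1/p_0-1/2}),\qquad 1/p_0:=1-1/\log_2n. \]
By Pisier \cite{pisier}, such an estimate implies martingale type $p$
for all $p<p_0$; see also \cite[Sect.~5]{wenzel}. By
\eqref{eq:sigmadual} the same holds for $X'$, so $X$ has the dual
martingale cotype. Thus every $q>\log_2n$ works.

For $q\ge2$, the $2$-uniform smoothness of $l_q$ \cite{bcl} gives
$\ty(I_{l_q}|\cH_k)\le\sqrt q$ for all $k$. The lower estimate in
Theorem~\ref{th:main} shows that $\sigma_{2^k}(I_{l_q})\le c$ for
$k=\lceil16q/c^2\rceil$. But $l_q$ has no cotype smaller than $q$.
\end{proof}

We close with two examples on the sharpness of Theorem~\ref{th:main}.
The first shows that the gap between the two estimates in (1) cannot be
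closed by any expression in the numbers $\sigma_k(T)$.

\begin{example}
Let $m\ge2$. For the identity maps of both $l_1^m$ and $l_\infty^m$ we
have $\sigma_k=[k\le m]$. For $l_1^m$, the unit vectors give
\[ \ty(I_{l_1^m}|\cH_n)\ge\sqrt{\min(m,n)}\ge\tfrac12s_n , \]
so the upper estimate is attained for all $m$ and $n$. For
$l_\infty^m$, Lemma~\ref{l:finite} gives $R_n\le\sqrt{2n\ln2m}$. By
Proposition~\ref{p:reduction},
\[ \ty(I_{l_\infty^m}|\cM_n)\le C\sqrt{\min(n,\log m)}, \]
so the lower estimate is attained for all $m$ and $n$. For cotype the
two spaces exchange their roles.
\end{example}

The sum $s_n(T)$ is the norm of $(\sigma_k(T))_{k\le n}$ in the Lorentz
space $l_{2,1}$. The second example shows that it cannot be replaced by
the quasi-norm of $l_{2,q}$ for any $q>1$. In particular, the bound
$C(\sum_{k\le n}\sigma_k(T)^2)^{1/2}$ is false.

\begin{example}
For every $J\ge1$ there are an operator $T$ and a number $N$ such that
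\[ \ty(T|\cH_N)\ge J/\sqrt2,\qquad
 \Big(\sum_{k=1}^\infty\frac{(\sqrt k\,\sigma_k(T))^q}k\Big)^{1/q}
 \le CJ^{1/q}\quad\text{for all }q\ge1. \]
\end{example}
\begin{proof}
Choose powers of two $k_1,\dots,k_J$ with $k_j\ge6^{4r_{j-1}}$, where
$r_0:=0$ and $r_j:=k_1+\dots+k_j$. Let $N:=k_J$. Define
$T_j:l_1^N\to l_1^{k_j}$ by $T_je_t:=k_j^{-1/2}e_{t\bmod k_j}$, and let
\[ T:=(T_1,\dots,T_J):l_1^N\to l_1^{r_J}. \]
Khintchine's inequality gives
$\E\|\sum_t\epsilon_tT_je_t\|\ge\sqrt{N/2}$ for each $j$. This proves
the first assertion.

We have $\sigma_k=0$ for $k>r_J$. Let $r_{j-1}<k\le r_j$, and suppose
that $\theta\Sigma_k=BTA$ with $\|A\|,\|B\|\le1$. Discarding
$T_j,\dots,T_J$, we see that $\theta\Sigma_k$ is within
$\delta:=2k_j^{-1/2}$ of an operator $W$ of rank at most $r_{j-1}$.
Since $W$ is singular and $\|\Sigma_k^{-1}\|\le2k$, it follows that
$\theta\le2k\delta$.

If $\theta\ge4\delta$, then the $k$ vectors $We_i$ have norm at most
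$5\theta/4$ and mutual distances at least $\theta/2$. Comparing volumes
gives $k\le6^{r_{j-1}}$, and then $\theta\le2k\delta\le4/k$. In all
cases, therefore,
\[ \sqrt k\,\sigma_k\le4k^{-1/2}+8(k/k_j)^{1/2}. \]
As $r_j\le2k_j$, the numbers $\sqrt k\,\sigma_k$ are at most $16$, and
$\sum_k\sigma_k/\sqrt k\le CJ$. This gives the second assertion.
\end{proof}

\end{document}
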